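\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\O{\mathcal{O}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Ex{\operatorname{Ex}}
\def\diag{\operatorname{diag}}

\begin{document}

\title[The complexity of the gamma function]{Borwein's square-root bound, Poisson summation,\\ and the complexity of the gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational complexity of a function is the least number of arithmetic operations that produce its value to $n$ digits, uniformly on a compact set, from the argument and from stored constants. P.~B.~Borwein proved in 1987 that $\O(n^{1/2}\log^2 n)$ operations suffice for the gamma function, and the exponent $\frac12$ appears not to have been lowered since. We show that it is not optimal: $\O((n\log^2 n)^{2/5})$ operations are enough. The same bound holds for every meromorphic solution of a linear difference equation with polynomial coefficients that grows at most like $\exp(c|x|^{5/3})$ in a right half-plane. This class includes the polygamma functions, as well as Bessel functions and incomplete gamma functions regarded as functions of their parameter. The number $\frac53$ is best possible: for growth of order $\sigma>\frac53$, the worst-case complexity is shown to have the exact order $n^{1-1/\sigma}$. The proof averages the integer translates of the solution with Gaussian weights. The average is close to a short trigonometric polynomial, and it is related to the solution by a matrix product that can be formed with far fewer operations than it has factors.
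\end{abstract}
\maketitle

\section{Introduction}

A function that is analytic on a closed disc can be evaluated there to $n$ digits with $\O(n)$ arithmetic operations, by applying Horner's rule to a Taylor polynomial. Most of the classical functions can be evaluated much faster. Newton's iteration deals with algebraic functions in $\O(\log n)$ operations, and the arithmetic-geometric mean, as used by R.~P.~Brent \cite{Brent1976}, reduces the cost of the elementary functions to a power of $\log n$. J.~M.~Borwein and P.~B.~Borwein made a systematic study of such operation counts \cite{BB1987,BB1988}, for which they used the term rational complexity.

We shall work with the following precise definition. A \emph{program} of length $s$ is a sequence of $s$ elements of the field $\mathbb C(x)$, each of which is the sum, difference, product or quotient of two operands. An operand is the variable $x$, a complex constant, or an earlier member of the sequence, and the last member is the result. This is the usual straight-line model of algebraic complexity theory \cite[Ch.~4]{BCS1997}. If $F$ is a function on a compact set $E\subset\mathbb C$, its \emph{rational complexity} $\mathcal C_n(F,E)$ is the least length of a program whose result has no pole on $E$ and differs from $F$ by at most $2^{-n}$ throughout $E$.

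For the gamma function, the traditional methods do little better than Horner's rule. Even if all their coefficients are tabulated in advance, Stirling's series, Spouge's formula, and the Taylor and Chebyshev expansions use a number of terms of the order $n$ or $n/\log n$ \cite[Table~1]{Johansson2021}. A substantial saving was achieved by P.~B.~Borwein \cite{Borwein1987} (see also \cite[Ch.~10]{BB1987}). To explain it, we take $1\le x\le 2$ and split Euler's integral at $t=n$:
\begin{equation}\label{eq:euler}
\Gamma(x)=n^x\e^{-n}\sum_{k=0}^\infty\frac{n^k}{(x)_{k+1}}+\int_n^{+\infty}t^{x-1}\e^{-t}\d t .
\end{equation}
Here and below, $(x)_k=\Gamma(x+k)/\Gamma(x)$ for any integer $k$. The integral is at most $(n+1)\e^{-n}$, and $\O(n)$ terms of the series give a similar accuracy. The ratio of consecutive terms is a rational function of $k$. A partial sum can therefore be read off from a product
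\begin{equation}\label{eq:factorial}
M(N-1)\cdots M(1)M(0),\qquad N=\O(n),
\end{equation}
where $M(X)$ is a $2\times2$ matrix of polynomials whose coefficients depend on $x$. One now takes $b\approx\sqrt N$, expands the block $M(X+b-1)\cdots M(X)$ in powers of $X$, and evaluates it simultaneously at $X=0,b,2b,\ldots$ by fast polynomial arithmetic. The outcome is the bound
\begin{equation}\label{eq:borwein}
\mathcal C_n(\Gamma,[1,2])=\O(n^{1/2}\log^2n).
\end{equation}

This ``baby-step giant-step'' device goes back to V.~Strassen's computation of factorials \cite{Strassen1976}. It was developed for general recurrences with polynomial coefficients by D.~V.~Chudnovsky and G.~V.~Chudnovsky \cite{Chudnovsky1988}, and A.~Bostan, P.~Gaudry and \'E.~Schost \cite{BGS2007} removed one logarithmic factor from the cost of \eqref{eq:factorial}. As far as we know, the question whether the exponent $\frac12$ in \eqref{eq:borwein} can be reduced has remained open. The same square root underlies the fastest methods for a general argument in the survey by F.~Johansson \cite{Johansson2021} and in his recent paper \cite[\S5]{Johansson2026}.

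Our purpose is to answer this question. We shall prove that
\begin{equation}\label{eq:gammabound}
\mathcal C_n(\Gamma,E)=\O\big((n\log^2n)^{2/5}\big)
\end{equation}
for every compact set $E$ that avoids the poles. Only the functional equation and a crude growth estimate are used, and the result holds for the solutions of any linear difference equation with polynomial coefficients under a growth condition that turns out to be sharp. We stress that, in accordance with the definition, the constants of our programs depend on $n$ and the work of preparing them is not counted. Thus \eqref{eq:gammabound} concerns the number of operations that involve the argument. We make no claim about the bit complexity of a single evaluation from scratch.

We do not accelerate the product \eqref{eq:factorial}. Instead, we replace \eqref{eq:euler} by a representation that has fewer terms. Its origin is a weighted sum over the integer translates of the function, a construction familiar as the transform of J.~Zak \cite{Zak1967}. The use of a Gaussian of adjustable width to share the work between a sum and its Poisson dual is due to P.~P.~Ewald \cite{Ewald1921}. The terms of our sum satisfy a recurrence whose coefficients are polynomials in both $k$ and $q^k$, so they are ``mixed'' in the sense of A.~Bauer and M.~Petkov\v sek \cite{BP1999}. Recurrences involving $q^k$ alone were treated at square-root cost by Bostan and S.~Yurkevich \cite{BY2023}. For mixed recurrences we obtain the exponent $\frac23$, and this suffices because the sum is short.

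We begin in Section \ref{section2} with an exact identity for the gamma function, which shows where the exponent $\frac25$ comes from. Section \ref{section3} provides a finite form of Poisson's formula with an exponentially small error. The algorithm for mixed recurrences is given in Section \ref{section4}. In Section \ref{section5}, we state and prove the main theorem, together with the lower bound showing that its growth condition cannot be relaxed. Some remaining questions are collected in Section \ref{section6}.

\section{A periodic function associated with the gamma function}\label{section2}

For $h>0$, consider the series
\begin{equation}\label{eq:zak}
Z(x)=\sum_{k=-\infty}^{\infty}\frac{\e^{-h(x+k)^2}}{\Gamma(x+k)}.
\end{equation}
Since $1/\Gamma$ is an entire function of order one, the series converges locally uniformly, and $Z(x)$ is an entire function of period $1$. Its Fourier coefficients are
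\[
g_\nu=\int_{-\infty}^{+\infty}\frac{\e^{-ht^2-2\pi\im\nu t}}{\Gamma(t)}\d t .
\]
On the other hand, the functional equation allows us to take the factor $1/\Gamma(x)$ out of every term of \eqref{eq:zak}. Comparing the two descriptions of $Z(x)$, we arrive at the identity
\begin{equation}\label{eq:identity}
\Gamma(x)\sum_{\nu=-\infty}^\infty g_\nu\e^{2\pi\im\nu x}=\e^{-hx^2}\sum_{k=-\infty}^\infty\frac{\e^{-hk^2}z^k}{(x)_k},\qquad z=\e^{-2hx}.
\end{equation}

Let us count informally the terms of \eqref{eq:identity} that exceed $\e^{-n}$, taking only the Gaussian factors into account. (This count is for orientation and is not used in the proofs.) On the right-hand side we need $|k|\le K\approx\sqrt{n/h}$. Moving the path of integration to $\Im(t)=-\pi\nu/h$ indicates that $g_\nu$ decays like $\e^{-\pi^2\nu^2/h}$, so on the left-hand side we need $|\nu|\le L\approx\sqrt{nh}/\pi$. The product $KL$ is of the order $n$ for every choice of $h$. If both series are summed term by term, the least possible cost is therefore again of the order $n^{1/2}$.

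The two series are, however, of different kinds. The numbers $g_\nu$ do not depend on $x$, so they can be stored, and the left-hand series then costs $\O(L)$ operations. In the right-hand series, the ratio of consecutive terms is
\[
\frac{\e^{-h}zq^k}{x+k},\qquad q=\e^{-2h}.
\]
We shall see that $K$ terms of such a series can be summed with $K^{2/3+o(1)}$ operations. The two costs balance when
\[
h\approx n^{-1/5},\qquad K\approx n^{3/5},\qquad L\approx n^{2/5}.
\]

Three matters require attention before this becomes a proof for general difference equations. First, a solution may have poles far to the left. We shall centre the Gaussian at $2K$, so that only values in a right half-plane occur. Second, for an equation of order $r$ the right-hand series becomes an $r\times r$ matrix, which has to be inverted. We shall keep its determinant from being too small by inserting a separate phase into each row. Third, this determinant may still vanish at some points, and these produce spurious poles in the approximation. It will turn out that there are few enough of them for their principal parts to be subtracted within the same cost.

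\section{A finite form of Poisson's formula}\label{section3}

The following statement makes the above count rigorous. It is obtained by the classical residue proof of Poisson's formula, and it requires information about the function on a bounded rectangle only.

\begin{proposition}\label{poisson} For every $R\ge1$ there is a number $K_0$ with the following property. Let $K\ge K_0$ be an integer, let $H\ge K$, and put $h=H/K^2$ and $L=\lceil H/K\rceil$. Suppose that $f$ is analytic and satisfies $|f(t)|\le B$ on the rectangle
\begin{equation}\label{eq:rectangle}
|\Re(t)|\le\tfrac32K,\qquad|\Im(t)|\le\tfrac12K,
\end{equation}
and define $g_\nu=\int_{-K}^K\e^{-ht^2-2\pi\im\nu t}f(t)\d t$. Then, for $|x|\le R$,
\begin{equation}\label{eq:poisson}
\left|\sum_{k=-K}^K\e^{-h(x+k)^2}f(x+k)-\sum_{\nu=-L}^Lg_\nu\e^{2\pi\im\nu x}\right|\le B\e^{-H/4}.
\end{equation}
\end{proposition}

\begin{proof} We may suppose that $K\ge4R+2$. Write $\phi(t)=\e^{-ht^2}f(t)$. On the rectangle \eqref{eq:rectangle} we have $|\phi(t)|\le B\e^{H/4}$, and
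\begin{equation}\label{eq:ends}
|\phi(t)|\le B\e^{-5H/16}\quad\text{whenever}\quad|\Re(t)|\ge\tfrac34K.
\end{equation}
Let $t_\pm=x\pm(K+\frac12)$, so that $\frac34K\le\pm\Re(t_\pm)\le\frac54K$. Denote by $\gamma$ the positively oriented boundary of the rectangle $\Re(t_-)\le\Re(t)\le\Re(t_+)$, $|\Im(t)|\le\frac12K$. With $w=\e^{2\pi\im(t-x)}$, the residue theorem gives
\[
\sum_{k=-K}^K\phi(x+k)=\oint_\gamma\frac{\phi(t)}{w-1}\d t .
\]
The points $t_\pm$ divide $\gamma$ into a lower part, on which $|w|\ge1$, and an upper part, on which $|w|\le1$. On these parts we substitute, respectively,
\begin{equation}\label{eq:geometric}
\frac1{w-1}=\sum_{\nu=1}^Lw^{-\nu}+\frac{w^{-L}}{w-1}\quad\text{and}\quad\frac1{w-1}=-\sum_{\nu=0}^Lw^{\nu}+\frac{w^{L+1}}{w-1}.
\end{equation}

The two finite sums together contribute $\sum_{\nu=-L}^L\int_{t_-}^{t_+}\phi(t)w^{-\nu}\d t$. We take these integrals along the polygonal path with vertices $t_-$, $-K$, $K$, $t_+$. The middle segment yields exactly the second sum in \eqref{eq:poisson}. Each of the outer segments has length at most $R+\frac12$, and on them \eqref{eq:ends} applies and $|\Im(t-x)|\le R$. Their total contribution is thus bounded by $(2L+1)(2R+1)\e^{2\pi LR}B\e^{-5H/16}$.

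Consider next the two remainder terms in \eqref{eq:geometric}. On the vertical sides of $\gamma$, the number $w$ is real and negative, so the relevant remainder has modulus at most $1$. By \eqref{eq:ends}, these sides contribute at most $2KB\e^{-5H/16}$. On the horizontal sides $|\Im(t-x)|\ge\frac14K$, and the relevant remainder has modulus at most $2\e^{-\pi KL/2}\le2\e^{-\pi H/2}$. These sides contribute at most $(8K+4)B\e^{H/4-\pi H/2}$.

Adding the three estimates, we see that the left-hand side of \eqref{eq:poisson} does not exceed
\[
\big(10K+4+(2L+1)(2R+1)\e^{2\pi LR}\big)B\e^{-5H/16}.
\]
Since $K\le H$ and $L\le2H/K$, the first factor is less than $\e^{H/16}$ once $K$ is large enough in terms of $R$.
\end{proof}

\section{Mixed recurrences}\label{section4}

In this section, the quantities to be manipulated belong to an arbitrary commutative $\mathbb C$-algebra, which in the applications is $\mathbb C(x)$. An operation is an addition, a subtraction or a multiplication, and any complex constant may be used as an operand. We need three standard consequences of the fast Fourier transform \cite[\S\S8.2, 8.4 and 10.1]{GG2013}. For $m\ge2$:
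\begin{enumerate}
\item[(i)] two polynomials of degree at most $m$ can be multiplied with $\O(m\log m)$ operations;
\item[(ii)] two polynomials of degree at most $m$ in each of two variables can be multiplied with $\O(m^2\log m)$ operations;
\item[(iii)] a polynomial of degree at most $m$ can be evaluated at $m+1$ given complex numbers with $\O(m\log^2m)$ operations.
\end{enumerate}

As in \cite{BY2023,Chudnovsky1988,Strassen1976}, we shall divide a long product into blocks. A block is now a polynomial in two variables. What makes this affordable is that its values at the required points form a linear recurrent sequence with constant coefficients.

\begin{theorem}\label{mixed} Let $q$ be a non-zero complex number, and let $M(X,Y)$ be an $s\times s$ matrix of polynomials of degree at most $d$ in each variable. For $N\ge2$, the product
\begin{equation}\label{eq:mixed}
M(N-1,q^{N-1})\cdots M(1,q)M(0,1)
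\end{equation}
can be computed from the coefficients of $M$ with $\O((N\log^2N)^{2/3})$ operations. The implied constant depends only on $s$ and $d$.
\end{theorem}

\begin{proof} We may assume that $d\ge1$ and that $N$ is large. Put $b=\lceil(N/\log N)^{1/3}\rceil$, $J=\lfloor N/b\rfloor$, and
\[
P(X,Y)=M(X+b-1,q^{b-1}Y)\cdots M(X+1,qY)M(X,Y).
\]
The product \eqref{eq:mixed} is made up of the matrices $P(jb,q^{jb})$ with $0\le j<J$, and of fewer than $b$ further factors. Once these $J$ matrices are known, it takes $\O(J+b)$ operations to finish the computation.

We expand $P$ by multiplying its factors along a balanced binary tree. At height $l$ there are $\O(b/2^l)$ products, each of which costs $\O(4^ll)$ operations by (ii). The total is $\O(b^2\log b)$.

Let $p(X,Y)=\sum_{l=0}^mp_l(X)Y^l$ be an entry of $P$, where $m=bd$. Each $p_l$ has degree at most $m$, and hence
\[
\sum_{j=0}^\infty p_l(jb)t^j=\frac{G_l(t)}{(1-t)^{m+1}}
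\]
as formal power series, with a polynomial $G_l$ of degree at most $m$. To find $G_l$, we evaluate $p_l$ at $0,b,\ldots,mb$, multiply $\sum_{j=0}^mp_l(jb)t^j$ by $(1-t)^{m+1}$, and discard the powers above $t^m$. By (i) and (iii), all the $G_l$ are obtained with $\O(m^2\log^2m)$ operations. Now
\begin{equation}\label{eq:generating}
\sum_{j=0}^\infty p(jb,q^{jb})t^j=\sum_{l=0}^m\frac{G_l(q^{bl}t)}{(1-q^{bl}t)^{m+1}}.
\end{equation}
We add these fractions in pairs along a balanced binary tree, without cancelling common factors. At each of the $\O(\log m)$ heights, the degrees of the denominators add up to at most $(m+1)^2$, so the cost is again $\O(m^2\log^2m)$. The final denominator lies in $\mathbb C[t]$ and has constant term $1$. The coefficients of its reciprocal series are therefore constants, and a single multiplication modulo $t^J$ gives the first $J$ coefficients of \eqref{eq:generating} with $\O(J\log J)$ operations.

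Doing this for each of the $s^2$ entries, we use $\O(b^2\log^2b+J\log J)$ operations in all. With our choice of $b$, both terms are $\O((N\log^2N)^{2/3})$.
\end{proof}

A program has no access to the exponential function, so the exponentials in \eqref{eq:identity} must be approximated too. Methods based on the arithmetic-geometric mean would do, but the following direct consequence of Theorem \ref{mixed} is sufficient.

\begin{corollary}\label{exponential} Let $K\ge3$ be an integer and let $H\ge K$. There is a real polynomial $\Ex(y)$ such that $\Ex(0)=1$ and
\begin{equation}\label{eq:ex}
|\e^{-y}\Ex(y)-1|\le\e^{-H}\quad\text{for}\quad|y|\le H,
\end{equation}
and which can be evaluated with $\O((K\log^2K)^{2/3}+H/K+\log H)$ operations.
\end{corollary}

\begin{proof} Let $m$ be the least integer for which $2^m\ge H\e^{2H/(K-1)}$, and set
\[
\Ex(y)=T(w)^{2^m},\qquad T(w)=\sum_{k=0}^{K-1}\frac{w^k}{k!},\qquad w=2^{-m}y.
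\]
The lower left entry of \eqref{eq:mixed}, with $N=K$ and
\[
M(X,Y)=\begin{pmatrix}w&0\\X+1&X+1\end{pmatrix},
\]
is $K!\,T(w)$. The polynomial $\Ex(y)$ then follows by $m=\O(H/K+\log H)$ squarings. If $|y|\le H$, then $|w|^{K-1}\le\e^{-2H}$, and $|\e^{-w}T(w)-1|\le\e(\e-2)|w|^K\le2|w|^K$. Consequently,
\[
|\e^{-y}\Ex(y)-1|\le\exp\big(2|y||w|^{K-1}\big)-1\le4H\e^{-2H}\le\e^{-H},
\]
because $H\ge3$.
\end{proof}

\section{The complexity of solutions of linear difference equations}\label{section5}

We turn to functions $F$ that are meromorphic in $\mathbb C$ and satisfy an equation
\begin{equation}\label{eq:difference}
a_r(x)F(x+r)+\ldots+a_1(x)F(x+1)+a_0(x)F(x)=0,
\end{equation}
where $r\ge1$, the $a_j$ are polynomials with complex coefficients, and neither $a_0$ nor $a_r$ vanishes identically. Such an equation does not by itself limit the complexity, since a solution may be multiplied by any entire function of period $1$. We therefore assume in addition that, for some real $x_0$, $c>0$ and $\sigma>1$,
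\begin{equation}\label{eq:growth}
F\text{ has no poles and }\ |F(x)|\le\exp\big(c(1+|x|)^\sigma\big)\ \text{ in the half-plane }\Re(x)\ge x_0.
\end{equation}

The functions $\Gamma(x)$, $1/\Gamma(x)$ and $\psi^{(m)}(x)$ meet both requirements with every $\sigma>1$. So do the incomplete gamma function $\Gamma(x,z)$ and the Bessel functions $J_x(z)$ and $K_x(z)$ for fixed $z>0$, as is seen from their recurrence relations and their defining series or integrals \cite[Chs.~5, 8 and 10]{DLMF}. In particular, \eqref{eq:gammabound} is contained in the following theorem.

\begin{theorem}\label{maintheorem} Let $F$ be a meromorphic function satisfying \eqref{eq:difference} and \eqref{eq:growth}, and let $E\subset\mathbb C$ be a compact set that contains no pole of $F$. Then, as $n\to+\infty$,
\begin{equation}\label{eq:main}
\mathcal C_n(F,E)=\begin{cases}\O\big((n\log^2n)^{2/5}\big)&\text{if }\;1<\sigma\le\frac53,\\[0.4em]\O\big(n^{1-1/\sigma}\big)&\text{if }\;\sigma>\frac53.\end{cases}
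\end{equation}
The implied constants depend only on $F$, $E$ and $\sigma$.
\end{theorem}

The second bound is attained already for the equation $F(x+1)=F(x)$. It follows that the first bound does not extend to any $\sigma>\frac53$, and that its exponent $\frac25$ cannot be lowered for the class of all solutions with $\sigma=\frac53$.

\begin{proposition}\label{lower} For every $\sigma>1$ there are an entire function $F$ of period $1$ satisfying \eqref{eq:growth}, and a constant $\kappa>0$, such that $\mathcal C_n(F,[0,1])\ge\kappa n^{1-1/\sigma}$ for all sufficiently large $n$.
\end{proposition}

The proofs are preceded by two lemmata, which serve to count the spurious poles and to remove them.

\begin{lemma}\label{lemma1} Let $0<R_1<R_2$ and $\lambda>0$. Suppose that $D$ is analytic on the disc $|x|\le6R_2$, that $|D(x)|\le\e^\lambda$ there, and that $|D(0)|\ge1$. Then $D$ has at most $\lambda$ zeros in $|x|\le R_2$, counted with multiplicity. Moreover, there is a $\rho\in[R_1,R_2]$ such that $|D(x)|\ge\e^{-C\lambda}$ on the circle $|x|=\rho$, where $C$ depends only on $R_1$ and $R_2$.
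\end{lemma}

\begin{proof} By Jensen's formula, the number of zeros is at most $\lambda/\log6$. For the second assertion we use the minimum modulus theorem \cite[Ch.~I, Theorem~11]{Levin1980}. It states that if $f$ is analytic on $|x|\le2\e R_2$, $f(0)=1$ and $0<\eta\le\frac32\e$, then
\[
\log|f(x)|\ge-\Big(2+\log\frac{3\e}{2\eta}\Big)\log\max_{|t|=2\e R_2}|f(t)|
\]
for all $|x|\le R_2$ outside a family of discs whose radii add up to at most $4\eta R_2$. We take $f=D/D(0)$ and $\eta=(R_2-R_1)/(9R_2)$. The diameters of the exceptional discs then add up to less than $R_2-R_1$, so some circle $|x|=\rho$ with $R_1\le\rho\le R_2$ meets none of them.
\end{proof}

\begin{lemma}\label{lemma2} Let $\rho>1$, and let $G$ be meromorphic on the disc $|x|\le\rho$, with $|G(x)|\le\varepsilon$ on its boundary. Denote by $\Pi G$ the sum of the principal parts of $G$ at its poles in the disc. Then $|(G-\Pi G)(x)|\le\rho\varepsilon$ for $|x|\le\rho-1$.
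\end{lemma}

\begin{proof} Let $|x|\le\rho-1$. The function $(\Pi G)(t)/(t-x)$ is analytic for $|t|\ge\rho$ and is $\O(|t|^{-2})$ at infinity, so its integral over $|t|=\rho$ vanishes. Since $G-\Pi G$ is analytic on the disc, Cauchy's formula gives
\[
(G-\Pi G)(x)=\frac1{2\pi\im}\oint_{|t|=\rho}\frac{G(t)}{t-x}\d t,
\]
and the bound follows from $|t-x|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}] We assume that $n$ is large. All implied constants, as well as $c_1$ and $c_2$, are independent of $n$ and $x$. Vectors carry the maximum norm and matrices the corresponding operator norm. Components and rows are numbered from $0$ to $r-1$.

Let $\mathbf F(x)$ be the column vector with components $F(x),\ldots,F(x+r-1)$. Equation \eqref{eq:difference} reads $\mathbf F(x+1)=A(x)\mathbf F(x)$, where $A$ is the companion matrix. Both $a_r(x)A(x)$ and $a_0(x)A(x)^{-1}$ have polynomial entries. We define rational matrices $A_k$ for all integers $k$ by $A_0=I$ and $A_{k+1}(x)=A(x+k)A_k(x)$, so that
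\begin{equation}\label{eq:shift}
\mathbf F(x+k)=A_k(x)\mathbf F(x).
\end{equation}
Let $\mathcal P$ be the set of all $x$ such that $a_0(x+k)=0$ for some integer $k\ge0$. Any disc contains only finitely many points of $\mathcal P$. By \eqref{eq:growth} and \eqref{eq:shift}, the poles of $\mathbf F$ belong to $\mathcal P$. We fix $1<R_1<R_2$ such that $E$ lies in the disc $|x|\le R_1-1$ and the annulus $R_1\le|x|\le R_2$ does not meet $\mathcal P$. The disc $|x|\le6R_2$ will be denoted by $\Delta$.

\emph{Choice of the parameters.} Put
\begin{equation}\label{eq:K}
K=\big\lfloor\min\big(n^{1/\sigma},\,n^{3/5}(\log n)^{-4/5}\big)\big\rfloor .
\end{equation}
If $t$ lies in the rectangle \eqref{eq:rectangle}, then $\Re(t+2K)\ge\frac12K$ and $|t+2K|\le4K$. Since $K^\sigma\le n$, condition \eqref{eq:growth} provides a constant $c_1>0$ such that
\begin{equation}\label{eq:fbound}
|\e^{2\pi\im\alpha t}F(t+2K+j)|\le\e^{c_1n}
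\end{equation}
on this rectangle, for all $\alpha\in[0,1]$ and $0\le j<r$. We now set
\[
H=4(c_1+1)n,\qquad h=\frac H{K^2},\qquad L=\Big\lceil\frac HK\Big\rceil,\qquad\mu=h+\frac{\log^2K}h .
\]
From \eqref{eq:K} we have $h^{-1}\log^2K=\O(n^{1/5}\log n)$ and $n/K\ge n^{2/5}$. Hence
\begin{equation}\label{eq:sizes}
h,\;L,\;\mu=\O(n/K)=o(n),\qquad K\log K=o(n),\qquad\mu\ge2\log K .
\end{equation}

\emph{The Gaussian average.} For $\alpha_0,\ldots,\alpha_{r-1}\in[0,1]$, let $U=\diag(\e^{2\pi\im\alpha_0},\ldots,\e^{2\pi\im\alpha_{r-1}})$ and
\begin{equation}\label{eq:W}
W(x,z)=\sum_{k=-K}^K\e^{-hk^2}z^kU^kA_k(x+2K).
\end{equation}
If $x\in\Delta$ and $|k|\le K$, then $A_k(x+2K)$ is a product of $|k|$ values of $A$ or of $A^{-1}$, taken at points of modulus between $\frac12K$ and $4K$. It is therefore analytic on $\Delta$, and its norm is at most $K^{c_2|k|}$ for a suitable $c_2>0$. Suppose that $|z|$ and $|z|^{-1}$ are both at most $2\e^{12R_2h}$. Completing the square in $|k|$ and using \eqref{eq:sizes}, we find that
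\begin{equation}\label{eq:Wbound}
\sum_{k=-K}^K\e^{-hk^2}|z|^k\|A_k(x+2K)\|\le(2K+1)\exp\frac{(12R_2h+\log2+c_2\log K)^2}{4h}\le\e^{\O(\mu)}.
\end{equation}

The $j$th row of $W(0,1)$ is a trigonometric polynomial in $\alpha_j$ and does not depend on the other phases. Its mean value over $0\le\alpha_j\le1$ comes from the term $k=0$, and so equals the $j$th row of $I$. Because a determinant is linear in each row, the mean value of $\det W(0,1)$ over the cube $[0,1]^r$ is $1$. We may thus fix the phases, depending on $n$, in such a way that
\begin{equation}\label{eq:det}
|\det W(0,1)|\ge1 .
\end{equation}

We apply Proposition \ref{poisson}, with $R=6R_2$ and $B=\e^{c_1n}$, to each of the functions $f_j(t)=\e^{2\pi\im\alpha_jt}F(t+2K+j)$, and call the resulting coefficients $g_{j,\nu}$. These are independent of $x$, and $|g_{j,\nu}|\le2K\e^{c_1n}$. In view of \eqref{eq:shift}, the $j$th component of $W(x,\e^{-2hx})\mathbf F(x+2K)$ is
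\[
\e^{hx^2-2\pi\im\alpha_jx}\sum_{k=-K}^K\e^{-h(x+k)^2}f_j(x+k).
\]
Accordingly, let $\mathbf V(x)$ be the vector with components
\begin{equation}\label{eq:V}
V_j(x)=\e^{hx^2-2\pi\im\alpha_jx}\sum_{\nu=-L}^Lg_{j,\nu}\e^{2\pi\im\nu x}.
\end{equation}
Since $B\e^{-H/4}=\e^{-n}$ and $h=o(n)$, the inequality \eqref{eq:poisson} shows that
\begin{equation}\label{eq:system}
\|W(x,\e^{-2hx})\mathbf F(x+2K)-\mathbf V(x)\|\le\e^{-n+o(n)},\qquad x\in\Delta .
\end{equation}

\emph{Passage to rational functions.} With the polynomial of Corollary \ref{exponential}, define
\[
\widetilde W(x)=W(x,\Ex(-2hx)),\qquad\widetilde V_j(x)=\Ex(hx^2-2\pi\im\alpha_jx)\sum_{\nu=-L}^Lg_{j,\nu}\Ex(2\pi\im x)^\nu .
\]
For $x\in\Delta$, each argument of $\Ex$ has modulus less than $H$. By \eqref{eq:ex}, the values of $\Ex$ are then non-zero, so that $\widetilde W$ and $\widetilde{\mathbf V}$ are rational and have no poles on $\Delta$. Furthermore, \eqref{eq:Wbound} is valid both for $z=\e^{-2hx}$ and for $z=\Ex(-2hx)$.

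The replacement of the exponentials multiplies each term of \eqref{eq:W} and \eqref{eq:V} by at most $K+L+1$ factors of the form $(1+\eta)^{\pm1}$ with $|\eta|\le\e^{-H}$, that is, by $1+\O(n\e^{-H})$. By \eqref{eq:fbound}, \eqref{eq:sizes} and \eqref{eq:Wbound}, the norms of all the terms on the left-hand side of \eqref{eq:system} add up to at most $\e^{c_1n+o(n)}$. As $H>(c_1+1)n$, we conclude that
\begin{equation}\label{eq:system2}
\|\widetilde W(x)\mathbf F(x+2K)-\widetilde{\mathbf V}(x)\|\le\e^{-n+o(n)},\qquad x\in\Delta .
\end{equation}

\emph{Solution of the system.} The function $D=\det\widetilde W$ is analytic on $\Delta$ and is bounded there by $\e^{\O(\mu)}$. Also $|D(0)|\ge1$, by \eqref{eq:det} and $\Ex(0)=1$. Lemma \ref{lemma1} shows that $D$ has $\O(\mu)$ zeros in $|x|\le R_2$. Together with Cramer's rule, it also yields a radius $\rho\in[R_1,R_2]$ such that
\[
\|\widetilde W(x)^{-1}\|\le\e^{\O(\mu)},\qquad|x|=\rho .
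\]
On this circle, the points $x+k$ with $0\le k<2K$ have modulus $\O(K)$ and keep a fixed positive distance from the zeros of $a_0$. Hence
\[
\|A_{2K}(x)^{-1}\|=\|A(x)^{-1}A(x+1)^{-1}\cdots A(x+2K-1)^{-1}\|\le\e^{\O(K\log K)},\qquad|x|=\rho .
\]
Let $Q\in\mathbb C(x)$ be the component of index $0$ of $A_{2K}(x)^{-1}\widetilde W(x)^{-1}\widetilde{\mathbf V}(x)$. By \eqref{eq:shift}, the difference $Q-F$ is the same component of
\begin{equation}\label{eq:QF}
A_{2K}(x)^{-1}\widetilde W(x)^{-1}\big(\widetilde{\mathbf V}(x)-\widetilde W(x)\mathbf F(x+2K)\big).
\end{equation}
It now follows from \eqref{eq:sizes} and \eqref{eq:system2} that $|Q(x)-F(x)|\le\e^{-n+o(n)}$ for $|x|=\rho$. In the notation of Lemma \ref{lemma2}, our final approximation is the rational function
\[
Q^\ast=Q-\Pi Q+\Pi F .
\]
Its poles in the disc $|x|\le\rho$ are those of $F$, so none of them lies on $E$. Applying Lemma \ref{lemma2} with $G=Q-F$, we obtain
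\[
|Q^\ast(x)-F(x)|\le R_2\e^{-n+o(n)}\le2^{-n},\qquad x\in E .
\]

\emph{The length of the program.} The $r+2$ required values of $\Ex$ are supplied by Corollary \ref{exponential}. Given these, Horner's rule produces $\widetilde{\mathbf V}$ with $\O(L)$ operations. To get $A_{2K}(x)$, we apply Theorem \ref{mixed} with $N=2K$ to the matrix $a_r(x+X)A(x+X)$ and to the scalar $a_r(x+X)$, and divide the first product by the second.

To compute the $j$th row of $\widetilde W$, put $\xi=x+2K$, $u=\e^{2\pi\im\alpha_j}\Ex(-2hx)$ and $q=\e^{-2h}$. The row in question is the $j$th row of $\sum_{k=-K}^KT_k$, where $T_k=\e^{-hk^2}u^kA_k(\xi)$. We have $T_0=I$ and, for $k\ge0$,
\[
T_{k+1}=\e^{-h}uq^kA(\xi+k)T_k,\qquad T_{-k-1}=\e^{-h}u^{-1}q^kA(\xi-k-1)^{-1}T_{-k}.
\]
The entries of the two block matrices
\[
a_r(\xi+X)\begin{pmatrix}\e^{-h}uYA(\xi+X)&0\\I&I\end{pmatrix},\qquad a_0(\xi-X-1)\begin{pmatrix}\e^{-h}u^{-1}YA(\xi-X-1)^{-1}&0\\I&I\end{pmatrix}
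\]
are polynomials in $X$ and $Y$ of bounded degree, and their coefficients are found from $x$ and $u$ with $\O(1)$ operations. For each of them, we form the product \eqref{eq:mixed} with $N=K+1$. The lower right block of the product is $pI$, with a non-zero polynomial $p=p(x)$. The lower left block is $p\sum_{k=0}^KT_k$ in the first case and $p\sum_{k=0}^KT_{-k}$ in the second. Thus $\widetilde W$ costs $\O((K\log^2K)^{2/3})$ operations. Since $r$ is fixed, $Q$ follows with $\O(1)$ more.

It remains to account for the principal parts. The product $Q(x)D(x)\prod_{k=0}^{2K-1}a_0(x+k)$ is analytic on $\Delta$, and the number of zeros of $\prod_{k=0}^{2K-1}a_0(x+k)$ in $|x|\le R_2$ is bounded independently of $K$. The orders of the poles of $Q$ in $|x|\le\rho$ therefore add up to $\O(\mu)$. The principal part at a pole $\zeta$ of order $m$ is a polynomial of degree $m$ in $1/(x-\zeta)$ with constant coefficients, and takes $\O(m)$ operations. Hence $\Pi Q$ costs $\O(\mu)$ operations, while $\Pi F$ costs $\O(1)$.

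Collecting these counts and recalling \eqref{eq:sizes}, we have shown that
\[
\mathcal C_n(F,E)=\O\big((K\log^2K)^{2/3}+n/K\big).
\]
By \eqref{eq:K}, the right-hand side is $\O((n\log^2n)^{2/5}+n^{1-1/\sigma})$, which gives \eqref{eq:main}.
\end{proof}

\begin{remark} A program is a computation in the field $\mathbb C(x)$. Although its result has no pole on $E$, an intermediate divisor may vanish at finitely many points of $E$. For the gamma function on a compact subset of the positive real axis, this can be avoided altogether. In that case $r=1$ and $A_k(x)=(x)_k$. With $\alpha_0=0$, every term of $\widetilde W(x)$ is positive for real $x\in\Delta$, and so $\widetilde W(x)\ge1$. Then \eqref{eq:system2} and \eqref{eq:QF} show directly that
\[
\left|\Gamma(x)-\frac{\widetilde V_0(x)}{(x)_{2K}\widetilde W(x)}\right|\le2^{-n},\qquad x\in E,
\]
for large $n$. No principal parts are needed, and no divisor vanishes on $E$.
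\end{remark}

The lower bound rests on a comparison between the number of constants in a program and the number of significant Fourier coefficients of the function. Counting parameters is a standard method in algebraic complexity (see, e.g., \cite{PS1973}), and its use for approximation by way of sign patterns is due to H.~E.~Warren \cite{Warren1968}. We need his estimate in the following form \cite[Proposition~5.5]{Alon1995}: if $m\ge l$, then $m$ real polynomials of degree at most $d$ in $l$ real variables attain at most $(8\e dm/l)^l$ different sign vectors in $\{-1,0,1\}^m$.

\begin{proof}[Proof of Proposition \ref{lower}] Let $\tau=\sigma/(\sigma-1)$, and let $\omega_1,\omega_2,\ldots$ be independent random variables, uniformly distributed in the unit disc. We shall show that
\[
F(x)=\sum_{\nu=1}^\infty\omega_\nu\e^{-\nu^\tau}\e^{2\pi\im\nu x}
\]
almost surely has the required properties. Young's inequality gives $2\pi\nu|x|\le\frac12\nu^\tau+\O(|x|^\sigma)$, so $F$ is entire and satisfies \eqref{eq:growth}. On the real line, $|F(x)|<1$.

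For large $n$, put $\varepsilon=2^{-n}$ and $L=\lfloor(n/10)^{1/\tau}\rfloor$, and let $v\in\mathbb C^L$ have the components $v_j=F(j/L)$, $0\le j<L$. For $1\le\nu\le L$,
\[
\frac1L\sum_{j=0}^{L-1}v_j\e^{-2\pi\im\nu j/L}=\omega_\nu\e^{-\nu^\tau}+\sum_{k=1}^\infty\omega_{\nu+kL}\e^{-(\nu+kL)^\tau}.
\]
Fix a point $w\in\mathbb C^L$ and condition on $\omega_{L+1},\omega_{L+2},\ldots$. The inequality $\|v-w\|\le4\varepsilon$ then confines each of $\omega_1,\ldots,\omega_L$ to a prescribed disc of radius $4\varepsilon\e^{n/10}$. Therefore
\begin{equation}\label{eq:ball}
\mathbb P\big(\|v-w\|\le4\varepsilon\big)\le(4\varepsilon\e^{n/10})^{2L}\le2^{-nL}.
\end{equation}

Now let $1\le s\le n$, and consider programs of length $s$. Shorter programs are included by appending additions of $0$. If the values of the constants are left unspecified, there remain at most $(4(s+2)^2)^s$ types of program, each involving a vector of constants $a\in\mathbb C^{2s}$. Keeping numerators and denominators separately, without cancellation, we associate with each type two polynomials $P(x,a)$ and $D(x,a)$ of total degree at most $2^s$. For any program of that type, $D(\cdot,a)$ does not vanish identically and the result is $P(\cdot,a)/D(\cdot,a)$.

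Suppose that this result approximates $F$ to within $\varepsilon$ on $[0,1]$. We can choose $t\in(0,1/L)$ so small that $D(j/L+t,a)\ne0$ and $|F(j/L+t)-v_j|\le\varepsilon$ for all $j$. Write $P_j=P(j/L+t,a)$ and $D_j=D(j/L+t,a)$. Then the numbers $y_j=P_j/D_j$ satisfy $|y_j-v_j|\le2\varepsilon$ and $|y_j|<2$. The signs of
\begin{equation}\label{eq:signs}
\Re(P_j\overline{D_j})-k\varepsilon|D_j|^2,\qquad\Im(P_j\overline{D_j})-k\varepsilon|D_j|^2\qquad(0\le j<L,\;k\in\mathbb Z,\;|k|\le2^{n+1})
\end{equation}
determine the integer parts of $\Re(y_j)/\varepsilon$ and $\Im(y_j)/\varepsilon$. Hence they determine a point $w\in\mathbb C^L$ with $\|v-w\|\le(2+\sqrt2)\varepsilon<4\varepsilon$.

For a given type, the expressions \eqref{eq:signs} are $2L(2^{n+2}+1)$ polynomials of degree at most $2^{s+1}$ in the $4s+1$ real variables $t$, $\Re(a)$, $\Im(a)$, and they do not depend on $F$. By Warren's estimate and $s,L\le n$, all the types together give rise to at most $2^{c_3sn}$ points $w$, with an absolute constant $c_3\ge1$. In view of \eqref{eq:ball}, the inequality $\mathcal C_n(F,[0,1])\le s$ can hold only on an event of probability at most $2^{c_3sn-nL}$. For $s=\lfloor L/(2c_3)\rfloor$, this is at most $2^{-nL/2}$, which is summable over $n$. By the Borel--Cantelli lemma, almost surely $\mathcal C_n(F,[0,1])>\lfloor L/(2c_3)\rfloor$ for all large $n$. Since $1/\tau=1-1/\sigma$, the proposition follows.
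\end{proof}

\section{Conclusions}\label{section6}

We have shown that the square root in Borwein's bound is not intrinsic to the gamma function: $n$ digits can be obtained with $\O((n\log^2n)^{2/5})$ arithmetic operations. A difference equation determines its solutions up to periodic factors, and the Gaussian average separates these two kinds of information. The part governed by the equation is a mixed sum of about $n^{3/5}$ terms, which is evaluated in blocks. The periodic part is described by about $n^{2/5}$ stored Fourier coefficients. The argument applies to equations of any order, with no assumption on their formal solutions. For growth of order $\sigma>\frac53$ it gives the exact order of the worst-case complexity, and for $\sigma=\frac53$ it does so up to a power of $\log n$.

The true complexity of the gamma function itself is not determined by our results, since Proposition \ref{lower} concerns random periodic functions. In particular, we cannot exclude a bound that is polynomial in $\log n$. A more modest aim would be to evaluate the product \eqref{eq:mixed} with $N^{1/2+o(1)}$ operations, as is possible when $M$ depends on only one of its two variables. The proof of Theorem \ref{maintheorem}, with $K\approx n^{2/3}$, would then give the exponent $\frac13$ for the gamma function. It would also be of interest to know whether the square root can be improved for solutions of linear differential equations, such as the error function, to which the averaging over translates does not apply.

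\end{document}
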